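\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\ex}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dm}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hco}{h_{\mathrm{co}}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{lemm}[Thm]{Lemma}

\title{\textsf{A Short Proof of the Crossover Asymptotics\\
for the Retarded van der Waals Potential}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For two hydrogen atoms at distance $\alpha^{-\gamma}R$, $\gamma>1$, Miyao and
Spohn determined the small $\alpha$ asymptotics of the two-photon exchange
integral which carries the crossover from $R^{-6}$ to $R^{-7}$. We give a short
proof of their result. The integral is a squared norm, and one pointwise bound
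on the photon propagator compares it with its dipole approximation. All
$\gamma>1$ are treated at once, and the convergence is uniform in the distance.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Casimir and Polder \cite{CP} found in 1948 that the finite speed of light
weakens the attraction between distant neutral atoms. With Coulomb forces alone
the interaction energy decays as $-R^{-6}$ in the distance $R$, a law which is
on firm mathematical ground \cite{MoSi,LT,AS}. Once the radiation field is
included, fourth order perturbation theory predicts instead
\begin{equation}\label{CPlaw}
E(R)-E(\infty)\cong-\frac{23}{4\pi}\,\alpha_{\mathrm{hy}}^2\,R^{-7}
\end{equation}
for two hydrogen atoms of static polarizability $\alpha_{\mathrm{hy}}$. We know
of no proof of (\ref{CPlaw}) for the full hamiltonian of non-relativistic QED.
Within the dipole approximation, Koppen \cite{Ko} analyses the coefficients of
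the perturbation series and Miyao \cite{Mi} proves an $R^{-7}$ law for
harmonically bound electrons.

Miyao and Spohn \cite{MS1,MS2} avoid the dipole approximation by means of a
functional integral. In \cite{MS2} they keep its second cumulant and evaluate it
for atoms decoupled from their own radiation field. The resulting energy has the
form
\begin{equation}\label{cumulant}
-8\pi^2\alpha^2\big(I_2(R)+I_3(R)+I_4(R)\big)\,,
\end{equation}
with $\alpha$ the fine structure constant. Their main result,
\cite[Proposition 3.1]{MS2}, is the asymptotics of $I_4(\alpha^{-\gamma}R)$ as
$\alpha\to0$. One finds $R^{-6}$ for $1<\gamma<2$, $R^{-7}$ for $\gamma>2$, and a
crossover function at $\gamma=2$. The proof in \cite{MS2}, the only one known to
us, integrates over the photon directions in rotated frames and over the moduli
by Fourier transforms of distributions. It then passes to the limit in an
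integral over a frequency and four electron positions, with separate arguments
for $\gamma<2$ and $\gamma\ge2$.

In this note we show that these computations and the case distinction can be
dispensed with. The two photons enter $I_4$ symmetrically, so $I_4$ is the
squared norm of a vector which is \emph{linear} in the photon propagator. By the
triangle inequality it suffices to bound the change of this vector when the
smeared propagator between the electrons is replaced by the unsmeared one
between the nuclei. For this the mean value theorem is enough. The smeared
propagator is never evaluated, and the error is small relative to the main term
on all scales simultaneously.

From \cite{MS2} we retain the Fourier transform in time and the use of
exponential decay for electrons far from their nuclei. Writing the propagator
through derivatives of the Yukawa potential is the textbook method for point
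dipoles, see \cite{BLP} and \cite[(8)--(12)]{Pa}. Our squared norm is akin to the
trace formulas for Casimir energies, in which positive response operators
alternate with free propagators \cite{KK}. Like the proposition in \cite{MS2},
our theorem is about $I_4$. We make no claim on $I_2$, $I_3$, or the higher
cumulants.

Section 2 contains the definitions and the theorem, which is proved in Section 3.
Some standard properties of a single atom, taken for granted in \cite{MS2}, are
verified in Section 4.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hamiltonian and main result}

\subsection{The atom}

The charge distribution $\varphi$ on $\RR^3$ is real, radial, continuous, and
compactly supported, with $\int\varphi=1$. Its Fourier transform is normalized
such that $\hat\varphi(0)=(2\pi)^{-3/2}$. We set $\sigma=\varphi*\varphi$. In
atomic units the electron has the hamiltonian
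\begin{equation}
H_\alpha=-\tfrac12\Delta-V_\alpha-e_\alpha\,,\qquad
V_\alpha(x)=\int_{\RR^3}\dm\xi\,\frac{\sigma(\xi)}{|x-\alpha\xi|}\,,
\end{equation}
on $L^2(\RR^3)$, where the constant $e_\alpha$ is fixed by
$\inf\mathrm{spec}(H_\alpha)=0$. The normalized ground state is $\psi_\alpha$, and
$\alpha=0$ is the usual hydrogen atom. Inverse powers of $H_\alpha$ are defined
to vanish on $\psi_\alpha$. The polarizability at imaginary frequency is
\begin{equation}
\chi_\alpha(u)=\tfrac23\big\la\psi_\alpha,
x\cdot H_\alpha(H_\alpha^2+u^2)^{-1}x\psi_\alpha\big\ra\,,\qquad u\ge0\,.
\end{equation}
Throughout, $C$ stands for constants which depend only on $\varphi$.

\begin{lemm}\label{atom}
For all sufficiently small $\alpha\ge0$ the following holds.\smallskip\\
(a) The eigenvalue $0$ of $H_\alpha$ is simple and the remaining spectrum lies in
$[\frac14,\infty)$. One can choose $\psi_\alpha$ real and radial, and
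$H_\alpha x_j\psi_\alpha=-\partial_j\psi_\alpha$.\smallskip\\
(b) $\|\ex^{|x|/2}\psi_\alpha\|+\|\ex^{|x|/2}\nabla\psi_\alpha\|\le C$.\smallskip\\
(c) $\eta_\alpha=\sup_{u\ge0}|\chi_\alpha(u)-\chi_0(u)|$ tends to $0$ as
$\alpha\to0$.
\end{lemm}

\subsection{The scales $\gamma>1$}

The nuclei sit at $0$ and $Rn$, $n=(0,0,1)$. For a photon momentum $k$ let
$\eps(k,\lambda)$, $\lambda=1,2$, be a real orthonormal basis of $k^\perp$. With
$\omega_j=|k_j|$ and $\eps_j=\eps(k_j,\lambda_j)$, the integral defined in
\cite[(3.3)]{MS2} is
\begin{align}
I_4(R)=\alpha^6&\int_{\RR^3}\dm t_1\dm t_2\dm t_3\sum_{\lambda_1,\lambda_2}
\int_{\RR^6}\dm k_1\dm k_2\,|\hat\varphi(\alpha^2k_1)|^2
|\hat\varphi(\alpha^2k_2)|^2\,\ex^{\im\alpha^2R(k_1+k_2)\cdot n}\nonumber\\
&\times\tfrac14\omega_1\omega_2\,\ex^{-\omega_1|t_1+t_2+t_3|}
\ex^{-\omega_2|t_3|}\,M_-(t_1)M_+(t_2)\,,\label{I4}
\end{align}
where
\begin{equation*}
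M_\pm(t)=\big\la H_\alpha(\eps_1\cdot x)\psi_\alpha,\,
\ex^{\pm\im\alpha k_1\cdot x}H_\alpha^{-2}\ex^{-|t|H_\alpha}
\ex^{\pm\im\alpha k_2\cdot x}H_\alpha(\eps_2\cdot x)\psi_\alpha\big\ra\,.
\end{equation*}
Our convention for $H_\alpha^{-2}$ is immaterial here, because
$\ex^{\im k\cdot x}\eps\cdot\nabla\psi_\alpha$ is orthogonal to $\psi_\alpha$
whenever $\eps\cdot k=0$.

To describe the limits we set $w(s)=(3+6s+5s^2+2s^3+s^4)\,\ex^{-2s}$ and
\begin{equation}\label{hco}
g_\alpha(\rho)=\frac1\pi\int_0^\infty\dm u\,\chi_\alpha(u)^2\,w(\rho u)\,,
\qquad \hco(\rho)=\rho^{-6}g_0(\rho)\,.
\end{equation}
$\hco$ is the classical Casimir-Polder integral, compare \cite[(12)]{Pa}. The
substitution $u\leadsto u/2$ turns it into the crossover function as written in
\cite{MS2}. The two limiting strengths are expressed through
\begin{equation}
a_{\mathrm{VW}}=6\int_0^\infty\dm t\,
\big(\tfrac13\la\psi_0,x\cdot\ex^{-tH_0}x\psi_0\ra\big)^2\,,\qquad
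\alpha_{\mathrm{hy}}=\chi_0(0)\,.
\end{equation}

\begin{Thm}\label{main}
For every $\gamma_0>1$,
\begin{equation}\label{uniform}
\lim_{\alpha\to0}\ \sup_{R\ge\alpha^{-\gamma_0}}
\Big|\frac{8\pi^2I_4(R)}{\alpha^6\,\hco(\alpha^2R)}-1\Big|=0\,.
\end{equation}
In particular, for fixed $R>0$,
\begin{align*}
&\text{(i)}&&1<\gamma<2:&
\lim_{\alpha\to0}8\pi^2\alpha^{6-6\gamma}I_4(\alpha^{-\gamma}R)
&=a_{\mathrm{VW}}R^{-6}\,,\\
&\text{(ii)}&&\gamma=2:&
\lim_{\alpha\to0}8\pi^2\alpha^{-6}I_4(\alpha^{-2}R)&=\hco(R)\,,\\
&\text{(iii)}&&\gamma>2:&
\lim_{\alpha\to0}8\pi^2\alpha^{8-7\gamma}I_4(\alpha^{-\gamma}R)
&=\frac{23}{4\pi}\,\alpha_{\mathrm{hy}}^2R^{-7}\,.
\end{align*}
\end{Thm}

Items (i)--(iii) are Proposition 3.1 of \cite{MS2} with the normalization
corrected. In the statement printed there (arXiv version) the numerical factor in
front of $I_4$ reads $(4\pi)^{-2}$, $1$, $(4\pi)^{-2}$, respectively. It should be
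$8\pi^2$ each time. This is the factor reached at the end of the proof in
\cite{MS2} for $\gamma\ge2$, and it is the one appearing in (\ref{cumulant}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The crossover function}

\textbf{Proof of Theorem \ref{main}}: Let $\alpha$ be small and
$R\ge\alpha^{-\gamma_0}$. Then $R\ge1$ and $\sigma$ is supported in
$\{|\xi|\le R/4\}$. We abbreviate
\begin{equation*}
\psi=\psi_\alpha\,,\qquad d=\alpha R\,,\qquad\rho=\alpha^2R\,,\qquad
K_u=2H_\alpha^{-1}(H_\alpha^2+u^2)^{-1}\,.
\end{equation*}
Lemma \ref{atom}(a) and rotation invariance give
\begin{equation}\label{K}
0\le K_u\le C(1+u^2)^{-1}\,,\qquad
\la\partial_i\psi,K_u\partial_j\psi\ra=\delta_{ij}\,\chi_\alpha(u)\,.
\end{equation}
In particular $\chi_\alpha(u)\le C(1+u^2)^{-1}$ by Lemma \ref{atom}(b), also for
$\alpha=0$. Since $K_u\ge0$,
\begin{equation}
N(F)=\Big(\frac1{2\pi}\int_0^\infty\dm u\,
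\big\la F_u,(K_u\otimes K_u)F_u\big\ra\Big)^{1/2}
\end{equation}
is a seminorm on bounded measurable families $F=(F_u)_{u>0}$ in
$L^2(\RR^3_x\times\RR^3_y)$.
\medskip

\noindent\textbf{Step 1} ($I_4$ as a square). We claim that
\begin{equation}\label{square}
8\pi^2d^6I_4(R)=N(F)^2\,,\qquad
F_u(x,y)=\nabla\psi(x)\cdot G_{\rho u,R}\Big(n+\frac{y-x}{d}\Big)\nabla\psi(y)\,,
\end{equation}
where the smeared propagator is the real $3\times3$ matrix
\begin{equation}\label{GR}
G_{s,R}(z)=4\pi\int_{\RR^3}\dm k\,|\hat\varphi(k/R)|^2\,
\frac{k^2\one-k\otimes k}{k^2+s^2}\,\ex^{\im k\cdot z}\,.
\end{equation}
Indeed, $\ex^{-\omega|t|}$ has the Fourier integral
$\int\dm t\,\ex^{\im ut-\omega|t|}=2\omega/(\omega^2+u^2)$. Fourier inversion for
the first exponential below therefore yields, for $\mu_1,\mu_2>0$,
\begin{align}
&\tfrac14\omega_1\omega_2\int_{\RR^3}\dm t_1\dm t_2\dm t_3\,
\ex^{-\omega_1|t_1+t_2+t_3|}\ex^{-\omega_2|t_3|}
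\ex^{-\mu_1|t_1|}\ex^{-\mu_2|t_2|}\nonumber\\
&\hspace{80pt}=\frac1\pi\int_0^\infty\dm u\prod_{j=1,2}
\frac{\omega_j^2}{\omega_j^2+u^2}\,\frac{2\mu_j}{\mu_j^2+u^2}\,.\label{time}
\end{align}
Because $|M_\pm(t)|\le C\ex^{-|t|/4}$ and $\hat\varphi\in L^2$, the case
$\mu_1=\mu_2=\frac14$ shows that (\ref{I4}) converges absolutely. Now put
\begin{equation*}
v_{k,\lambda}(x,y)=\ex^{\im\rho k\cdot(n+(y-x)/d)}\,
\big(\eps(k,\lambda)\cdot\nabla\psi(x)\big)
\big(\eps(k,\lambda)\cdot\nabla\psi(y)\big)\,.
\end{equation*}
We read $M_-$ as an inner product in $x$ and $M_+$ as one in $y$. Then
$H_\alpha x_j\psi=-\partial_j\psi$, the spectral theorem, and (\ref{time}) give
\begin{align*}
I_4(R)=\frac{\alpha^6}{\pi}\int_0^\infty\dm u\sum_{\lambda_1,\lambda_2}
\int_{\RR^6}\dm k_1\dm k_2&\prod_{j=1,2}
\frac{|\hat\varphi(\alpha^2k_j)|^2\,k_j^2}{k_j^2+u^2}\\
&\times\big\la\overline{v_{k_1,\lambda_1}},
(K_u\otimes K_u)\,v_{k_2,\lambda_2}\big\ra\,.
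\end{align*}
As $\|v_{k,\lambda}\|\le C$, each momentum integral may be taken inside the inner
product. Using $k^2\sum_\lambda\eps\otimes\eps=k^2\one-k\otimes k$ and
substituting $k\leadsto k/\rho$, both of them produce the real function
$(4\pi\rho^3)^{-1}F_u$. This proves (\ref{square}).
\medskip

\noindent\textbf{Step 2} (The dipole approximation). For $s>0$ and $z\neq0$ let
\begin{equation*}
Y_s(z)=|z|^{-1}\ex^{-s|z|}\,,\qquad
G_s(z)=(\nabla\otimes\nabla-\one\Delta)Y_s(z)\,.
\end{equation*}
At $|z|=1$ the first two radial derivatives of $Y_s$ are $-(1+s)\ex^{-s}$ and
$(2+2s+s^2)\ex^{-s}$, while $\Delta Y_s=s^2\ex^{-s}$. Hence
\begin{equation*}
G_s(n)=\ex^{-s}\,\mathrm{diag}\big(-1-s-s^2,\,-1-s-s^2,\,2+2s\big)\,,\qquad
\mathrm{Tr}\,G_s(n)^2=2w(s)\,.
\end{equation*}
We shall compare $F$ with
$D_u(x,y)=\nabla\psi(x)\cdot G_{\rho u}(n)\nabla\psi(y)$. By (\ref{K}),
\begin{equation}\label{dipole}
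N(D)^2=\frac1{2\pi}\int_0^\infty\dm u\,\chi_\alpha(u)^2\,
\mathrm{Tr}\,G_{\rho u}(n)^2=g_\alpha(\rho)\,.
\end{equation}
The comparison rests on the following bound, valid for all $s>0$, $z\in\RR^3$:
\begin{equation}\label{key}
|G_{s,R}(n+z)-G_s(n)|\le C\big(|z|+R^{-1}\big)\ex^{-s/4}
+CR^3\,1_{\{|z|>1/4\}}\,.
\end{equation}
For $|z|>\frac14$ it holds because $|G_{s,R}|\le4\pi R^3\|\varphi\|^2$ and
$|G_s(n)|\le C$. Let $|z|\le\frac14$. Since
$\int\dm\zeta\,\ex^{-\im k\cdot\zeta}Y_s(\zeta)=4\pi/(k^2+s^2)$, the matrix
$G_{s,R}$ results from applying $\nabla\otimes\nabla-\one\Delta$ to
$\int\dm\xi\,\sigma(\xi)Y_s(\,\cdot-\xi/R)$. For $\xi\in\mathrm{supp}\,\sigma$ the
point $n+z-\xi/R$ lies in the ball of radius $\frac12$ around $n$. There $Y_s$ is
smooth, so we may differentiate under the integral. With $\int\sigma=1$ we get
\begin{equation*}
G_{s,R}(n+z)-G_s(n)=\int_{\RR^3}\dm\xi\,\sigma(\xi)
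\big(G_s(n+z-\xi/R)-G_s(n)\big)\,.
\end{equation*}
On the same ball $|\nabla G_s|\le C(1+s)^3\ex^{-s/2}\le C\ex^{-s/4}$, and
(\ref{key}) follows from the mean value theorem.
\medskip

\noindent\textbf{Step 3} (The triangle inequality). Take $z=(y-x)/d$ in
(\ref{key}). Then $|z|+R^{-1}\le(1+|x|+|y|)/d$, and $|z|>\frac14$ forces
$|x|+|y|>d/4$. Thus the right hand side of (\ref{key}) is at most
$C(d^{-1}\ex^{-s/4}+R^3\ex^{-d/8})\,\ex^{(|x|+|y|)/2}$, and Lemma \ref{atom}(b)
gives
\begin{equation}\label{diff}
\|F_u-D_u\|\le C\big(d^{-1}\ex^{-\rho u/4}+R^3\ex^{-d/8}\big)\,.
\end{equation}
To turn this into a relative error we use
\begin{equation}\label{size}
\int_0^\infty\dm u\,\frac{\ex^{-\rho u/2}}{1+u^2}\le\frac{C}{1+\rho}\,,\qquad
\frac1{1+\rho}\le C\,g_0(\rho)\,.
\end{equation}
The integral is at most $\min\{\pi/2,2/\rho\}$, which gives the first bound. For
the second one restrict (\ref{hco}) to $u\le(1+\rho)^{-1}$, where
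$\chi_0(u)\ge\chi_0(1)>0$ and $w(\rho u)\ge3\ex^{-2}$. From (\ref{K}),
(\ref{diff}), (\ref{size}), and $1+\rho\le2R^2$ we obtain
\begin{equation*}
N(F-D)\le C\big(d^{-1}+R^4\ex^{-d/8}\big)\,g_0(\rho)^{1/2}\,.
\end{equation*}
Likewise $|\chi_\alpha^2-\chi_0^2|\le C\eta_\alpha(1+u^2)^{-1}$ and
$w(s)\le C\ex^{-s/2}$, so that (\ref{size}) implies
$|g_\alpha(\rho)-g_0(\rho)|\le C\eta_\alpha\,g_0(\rho)$. Since
$|N(F)-N(D)|\le N(F-D)$, we conclude from (\ref{dipole}) that
\begin{equation}\label{final}
\Big|\frac{N(F)}{g_0(\rho)^{1/2}}-1\Big|
\le C\big(\eta_\alpha+d^{-1}+R^4\ex^{-d/8}\big)\,.
\end{equation}
For $R\ge\alpha^{-\gamma_0}$ one has $d\ge R^{1-1/\gamma_0}$. Hence the right hand
side tends to $0$ as $\alpha\to0$, uniformly in these $R$. By (\ref{square}),
$N(F)^2/g_0(\rho)$ is the quotient in (\ref{uniform}), which is thereby proved.
\medskip

\noindent\textbf{Step 4} (The constants). Given $\gamma>1$, choose
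$\gamma_0\in(1,\gamma)$. By (\ref{uniform}), $8\pi^2I_4(\alpha^{-\gamma}R)$ is
asymptotic to $\alpha^6\hco(\alpha^{2-\gamma}R)$. For $\gamma=2$ this is (ii).
Items (i) and (iii) follow from two limits obtained by dominated convergence,
\begin{align*}
\lim_{\rho\to0}\rho^6\hco(\rho)&=\frac3\pi\int_0^\infty\dm u\,\chi_0(u)^2
=a_{\mathrm{VW}}\,,\\
\lim_{\rho\to\infty}\rho^7\hco(\rho)
&=\lim_{\rho\to\infty}\frac1\pi\int_0^\infty\dm s\,\chi_0(s/\rho)^2w(s)
=\frac{23}{4\pi}\,\alpha_{\mathrm{hy}}^2\,.
\end{align*}
In the first line we used Plancherel's theorem for
$\chi_0(u)=\int_\RR\dm t\,\ex^{\im ut}\,
\frac13\la\psi_0,x\cdot\ex^{-|t|H_0}x\psi_0\ra$, and in the second one
$\int_0^\infty w=\frac32+\frac32+\frac54+\frac34+\frac34=\frac{23}4$.
\hfill$\Box$
\bigskip

\noindent\textbf{Remark}. The proof in \cite{MS2} needs the compact support of
$\varphi$. Here it can be relaxed to $(1+|x|)^\ell\varphi\in L^2$ for all $\ell$.
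Let $\varphi_R$ be $\varphi$ cut off to $\{|x|\le R/8\}$. Replacing $\varphi$ by
$\varphi_R$ changes (\ref{GR}) by at most
$8\pi R^3\|\varphi\|\|\varphi-\varphi_R\|\le C/R$. The function
$\sigma_R=\varphi_R*\varphi_R$ is supported in $\{|\xi|\le R/4\}$ and satisfies
$|\int\sigma_R-1|\le C/R$, $\int(1+|\xi|)|\sigma_R|\le C$. Step 2 thus yields
(\ref{key}) with an extra term $C/R$, which adds
$C(1+\rho)^{1/2}R^{-1}\le CR^{-1/2}$ to (\ref{final}). The rest of the proof,
including Section 4, is unchanged.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Norm resolvent convergence}

It remains to check that smearing is a small perturbation of the hydrogen atom.
The arguments are standard.\medskip

\noindent\textbf{Proof of Lemma \ref{atom}}: (a) By Newton's theorem
$V_\alpha(x)=\int\dm\xi\,\sigma(\xi)/\max\{|x|,\alpha|\xi|\}$. With
$m=\int|\sigma|\ge1$ it follows that
\begin{equation*}
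|V_\alpha(x)|\le\frac m{|x|}\,,\qquad
\|V_\alpha-V_0\|_{L^2}\le\int_{\RR^3}\dm\xi\,|\sigma(\xi)|\,
(4\pi\alpha|\xi|)^{1/2}\le C\alpha^{1/2}\,.
\end{equation*}
Thus $h_\alpha=-\frac12\Delta-V_\alpha$ is self-adjoint on the Sobolev space
$H^2(\RR^3)$ and $h_\alpha\ge-m^2/2$. Since $H^2(\RR^3)$ embeds in $L^\infty$,
\begin{equation}\label{relative}
\|(V_\alpha-V_0)(H_0+1)^{-1}\|\le C\alpha^{1/2}\,,
\end{equation}
and $h_\alpha\to h_0$ in the norm resolvent sense. Such convergence implies norm
convergence of the spectral projections for each bounded open interval whose
endpoints are not in $\mathrm{spec}(h_0)$ \cite[Theorem VIII.23]{RS}. The spectrum
of $h_0$ below $-\frac18$ consists of the simple eigenvalue $-\frac12$. Hence, for
small $\alpha$, the spectral projection $P_\alpha$ of $h_\alpha$ for
$(-m^2,-\frac15)$ has rank one. Small intervals around $-\frac12$ show that
$e_\alpha\to-\frac12$. We take $\alpha$ so small that $e_\alpha\le-\frac9{20}$, and
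then the gap is at least $\frac14$. The ground state
$\psi_\alpha=P_\alpha\psi_0/\|P_\alpha\psi_0\|$ is real and radial and converges to
$\psi_0$ in $L^2$. Finally, $H_\alpha x_j\psi_\alpha=-\partial_j\psi_\alpha$ holds
in the sense of distributions. As $x_jV_\alpha$ is bounded and
$x_j\psi_\alpha\in L^2$ by (b) below, $x_j\psi_\alpha$ belongs to $H^2(\RR^3)$.
\medskip

\noindent(b) We use Agmon's method \cite{Ag}. Let $f=\frac12\min\{|x|,L\}$ and
$\phi=\ex^f\psi_\alpha$. Testing the eigenvalue equation with
$\ex^{2f}\psi_\alpha$ gives
\begin{equation*}
\tfrac12\|\nabla\phi\|^2
=\big\la\phi,(V_\alpha+e_\alpha+\tfrac12|\nabla f|^2)\phi\big\ra
\le\big\la\phi,(m|x|^{-1}-\tfrac14)\phi\big\ra\,.
\end{equation*}
By the Cauchy-Schwarz and Hardy inequalities,
\begin{equation*}
\tfrac12\|\nabla\phi\|^2+\tfrac18\|\phi\|^2
\le m\int_{|x|\le8m}\dm x\,\frac{\phi^2}{|x|}
\le m\ex^{4m}\big\||x|^{-1}\phi\big\|\le2m\ex^{4m}\|\nabla\phi\|\,.
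\end{equation*}
So $\phi$, $\nabla\phi$, and $\ex^f\nabla\psi_\alpha=\nabla\phi-\phi\nabla f$ are
bounded in $L^2$ uniformly in $\alpha$ and $L$. Now let $L\to\infty$.
\medskip

\noindent(c) By rotation invariance
$\chi_\alpha(u)=2\,\mathrm{Re}\,\la x_1\psi_\alpha,
(H_\alpha+\im u)^{-1}x_1\psi_\alpha\ra$. The vectors $x_1\psi_\alpha$ are odd, and
they converge to $x_1\psi_0$ because
$\|x_1(\psi_\alpha-\psi_0)\|^2\le
\|\psi_\alpha-\psi_0\|\,\|x_1^2(\psi_\alpha-\psi_0)\|\to0$ by (b). On the invariant
subspace of odd functions both $H_\alpha$ and $H_0$ are at least $\frac14$. There
the resolvent identity gives, for all $u\ge0$,
\begin{equation*}
\|(H_\alpha+\im u)^{-1}-(H_0+\im u)^{-1}\|
\le20\,\|(H_\alpha-H_0)(H_0+1)^{-1}\|\,.
\end{equation*}
The right hand side tends to $0$ by (\ref{relative}) and $e_\alpha\to e_0$. Since
the resolvents are bounded by $4$, this proves (c). \hfill$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
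\end{document}
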